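\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{{\noindent\it Proof}\quad}{\hfill$\square$\par\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{The Rudin--Shapiro polynomials are irreducible\\ apart from the factors $z\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How the Rudin--Shapiro polynomials factor over the rationals, and whether they vanish on the unit circle at any point other than $\pm1$, have remained open. The factors of a Golay array of size $2\times\cdots\times2$ involve disjoint sets of variables, and we show that a form of this fact survives when the array is projected to a sequence. This leads to an answer to both questions. The polynomials $P_m$ and $Q_m$ are irreducible for even $m\ge2$, the quotients $P_m/(z+1)$ and $Q_m/(z-1)$ are irreducible for odd $m\ge3$, and there are no further zeros on the unit circle. More generally, every standard binary Golay polynomial has exactly one non-reciprocal irreducible factor.
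\end{abstract}

\section{Introduction}

The Rudin--Shapiro polynomials go back to Golay \cite{Golay}, Shapiro \cite{Shapiro} and Rudin \cite{Rudin}. They are defined by $P_0=Q_0=1$ and
\begin{equation}\label{eq:RS}
P_{m+1}=P_m+z^{2^m}Q_m,\qquad Q_{m+1}=P_m-z^{2^m}Q_m .
\end{equation}

They belong to a larger family. Put $N=2^m$. For a Boolean function $f(\bm x)$ of $\bm x=(x_0,\dots,x_{m-1})\in\{0,1\}^m$, the \emph{generating function} of the corresponding binary sequence of length $N$ is
\[
F(z)=\sum_{\bm x}(-1)^{f(\bm x)}z^{t(\bm x)},\qquad t(\bm x)=\sum_{j=0}^{m-1}2^jx_j .
\]
The coefficients of $F(z)F(z^{-1})$ are the \emph{aperiodic auto-correlations} of the sequence. Two sequences form a \emph{Golay pair} if their generating functions satisfy
\begin{equation}\label{eq:golay}
F(z)F(z^{-1})+G(z)G(z^{-1})=2^{m+1}.
\end{equation}
In 1999, Davis and Jedwab \cite{DJ} proved that \eqref{eq:golay} holds for the generating functions of
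\begin{equation}\label{eq:standard}
f=\sum_{k=1}^{m-1}x_{\pi(k)}x_{\pi(k+1)}+\sum_{j=0}^{m-1}c_jx_j+c
\qquad\text{and}\qquad f+x_{\pi(1)}+c',
\end{equation}
where $\pi=(\pi(1),\dots,\pi(m))$ is any ordering of $0,\dots,m-1$ and $c_j,c,c'\in\F_2$. These pairs and their members are called \emph{standard}. The pair $(P_m,Q_m)$ arises from $\pi=(m-1,\dots,1,0)$ with all constants zero.

The zeros of $P_m$ and $Q_m$ have been studied for over fifty years. In 1973, Brillhart \cite{Brillhart} showed that each has exactly one real zero. In 1976, Brillhart, Lomont and Morton \cite{BLM} showed that no root of unity other than $\pm1$ is a zero. Building on the distribution theorem of Rodgers \cite{Rodgers}, Erd\'elyi \cite{Erdelyi} proved that the number of zeros on the unit circle is $o(2^m)$. He asked whether the only such zeros are $P_m(-1)=Q_m(1)=0$ for odd $m$. The stronger question is whether these zeros account for all the factorization over $\Q$. To our knowledge neither question has been answered.

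Two methods for proving irreducibility are relevant here. The first, due to Ljunggren \cite{Ljunggren} and developed by Filaseta \cite{Filaseta}, reverses one factor of a product and compares sums of squares of coefficients. The second studies $2$-adic valuations of zeros. Bary-Soroker, Hokken, Kozma and Poonen \cite{BHKP} used it to prove that almost all polynomials of degree $2^m-1$ with coefficients $\pm1$ are irreducible. Their theorem does not apply to a prescribed polynomial.

Our starting point is the classification of Golay array pairs of size $2\times\cdots\times2$ by Xue and Wang \cite{XW}. The generating function of such an array has degree one in each of $m$ variables. They observe that its factors cannot share a variable, deduce that the factors are again arrays, and remove one variable at a time. After the substitution $z_j=z^{2^j}$ the variables are no longer visible in a factor. We show that they are still visible in the \emph{sign changes} caused by reversing a factor, and that there the same degree argument and induction apply. Combined with a $2$-adic analysis, this answers both questions. Throughout, irreducible means irreducible over $\Q$.

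\begin{theorem}\label{thm:RS}
For even $m\ge2$, the polynomials $P_m$ and $Q_m$ are irreducible. For odd $m\ge3$, the polynomials $P_m/(z+1)$ and $Q_m/(z-1)$ are irreducible. None of these irreducible polynomials has a zero on the unit circle.
\end{theorem}

We deduce Theorem \ref{thm:RS} from a result on all standard sequences. For a polynomial $A$ with $A(0)\ne0$, put $A^*(z)=z^{\deg A}A(z^{-1})$, and call $A$ \emph{reciprocal} if $A^*=\pm A$. Regard $\pi$ as a word. To \emph{reduce} a word with at least two letters, delete its largest letter together with the larger of that letter's (one or two) neighbours. If $m$ is odd, repeated reduction leaves one letter, which we denote by $i$. If $m\ge4$ is even, repeated reduction passes through a word with four letters. We call $\pi$ \emph{exceptional} if, up to reversal, this word is
\[
(b-1,\ a,\ b,\ a-1)\qquad\text{with } a\ge b+2 .
\]

\begin{theorem}\label{thm:main}
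Let $m\ge2$, and let $F$ be the generating function of $f$ in \eqref{eq:standard}. Then $F=CH$, where $H$ is irreducible and not reciprocal, and $C$ is as follows.

1) If $m$ is odd, then $C=1+z^{2^i}$ or $C=1-z^{2^i}$.

2) If $m$ is even and $\pi$ is not exceptional, then $C=1$.

3) If $\pi$ is exceptional, then either $C=1$, or $C$ is irreducible and reciprocal of degree $2^a+2^b$.
\end{theorem}

We do not determine which alternative holds for each $f$ in case 3), but the second one does occur. For $f=x_0x_3+x_3x_1+x_1x_2+x_1+x_3$ we have
\[
F=(1-z^2+2z^5-z^8+z^{10})(1+z+z^4-z^5).
\]

Fiedler and Jedwab \cite{FJ} traced the non-standard quaternary Golay sequences of Li and Chu \cite{LC} to essentially different standard sequences that share their auto-correlations. Theorem \ref{thm:main} excludes this in the binary case, for every $m$.

\begin{corollary}\label{cor}
A standard binary Golay sequence is determined among binary sequences of its length, up to negation and reversal, by its aperiodic auto-correlations. Hence a binary Golay pair with one standard member is a standard pair.
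\end{corollary}

\section{Proof of Theorems \ref{thm:RS} and \ref{thm:main}}

\subsection{Preliminary}

For a Boolean function $g$, put
\[
[g]=\sum_{\bm x}g(\bm x)z^{t(\bm x)}\in\F_2[z].
\]
Let $g=\sum_Sg_S\prod_{j\in S}x_j$ be the algebraic normal form of $g$. Put
\[
\hat g(u)=\sum_Sg_Su^{t(S)}\in\F_2[u],\qquad t(S)=\sum_{j\in S}2^j .
\]
If $x_j$ is the variable of largest index occurring in $g$, then $2^j\le\deg\hat g<2^{j+1}$. The following property is a form of Lucas' theorem, familiar from the study of sequences of period $2^m$ (see \cite{GC}).

\begin{property}\label{pr:hat}
We have $[g]=(1+z)^{N-1}\,\hat g\bigl(z/(1+z)\bigr)$. In particular, the generating function of every Boolean function is congruent to $[1]=(1+z)^{N-1}$ modulo $2$.
\end{property}

Indeed, both sides are linear in $g$, and for $g=\prod_{j\in S}x_j$ we have
\[
[g]=\prod_{j\in S}z^{2^j}\prod_{j\notin S}(1+z^{2^j})=z^{t(S)}(1+z)^{N-1-t(S)}.
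\]

Reversing a sequence replaces every $x_j$ by $x_j+1$. This gives the next property.

\begin{property}\label{pr:rev}
Let $m\ge2$ and let $F$ be the generating function of $f$ in \eqref{eq:standard}. Then, up to sign, $F^*$ is the generating function of $f+x_{\pi(1)}+x_{\pi(m)}$. In particular, $F$ is not reciprocal.
\end{property}

The word $\pi$ and its reversal give the same $f$. Thus \eqref{eq:golay} holds for the generating function $G$ of either $f+x_{\pi(1)}$ or $f+x_{\pi(m)}$.

The first two lemmas take the place of \cite[Lemma 1]{XW}. The first begins with Ljunggren's device.

\begin{lemma}\label{lem:signs}
Let $F$ be the generating function of a Boolean function $f$, and let $F=AB$ in $\Z[z]$. Then there are Boolean functions $g$ and $h$ such that:

1) $A^*B$, $AB^*$ and $F^*$ are the generating functions of $f+g$, $f+h$ and $f+g+h$ respectively;

2) $\hat g\cdot\hat h=\widehat{gh}$, where $gh$ is the pointwise product.
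\end{lemma}
\begin{proof}
1) The leading and constant coefficients of $A$ and $B$ are $\pm1$. By Property \ref{pr:hat} and unique factorization in $\F_2[z]$,
\[
A\equiv(1+z)^{\deg A}\equiv A^*,\qquad B\equiv(1+z)^{\deg B}\equiv B^*\pmod 2 .
\]
Hence $E=A^*B$ has degree $N-1$, and all its $N$ coefficients are odd. Also $E(z)E(z^{-1})=F(z)F(z^{-1})$. Comparing constant terms, the squares of the coefficients of $E$ sum to $N$. So every coefficient is $\pm1$, and $A^*B$ is the generating function of $f+g$ for some $g$. In the same way $AB^*$ and $F^*$ are the generating functions of $f+h$ and $f+e$ for some $h$ and $e$.

The polynomials $A_-=(A-A^*)/2$ and $B_-=(B-B^*)/2$ lie in $\Z[z]$, and
\[
4A_-B_-=F-A^*B-AB^*+F^*.
\]
Read the values of $g$ and $h$ as the integers $0$ and $1$. The coefficient of $z^{t(\bm x)}$ on the right is the value at $\bm x$ of
\[
(-1)^f\bigl(4gh+(-1)^e-(-1)^{g+h}\bigr).
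\]
It is divisible by $4$, so $e=g+h$ in $\F_2$.

2) The same formula now gives $A_-B_-\equiv[gh]\pmod 2$. Moreover,
\[
A_-B=\frac{F-A^*B}{2}\equiv[g],\qquad AB_-=\frac{F-AB^*}{2}\equiv[h]\pmod 2 .
\]
Since $(A_-B)(AB_-)=F\cdot A_-B_-$, we obtain $[g][h]=[1][gh]$. Divide by $[1]^2$ and apply Property \ref{pr:hat}. As $z/(1+z)$ is transcendental over $\F_2$, this gives $\hat g\hat h=\widehat{gh}$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Suppose that $\hat g\hat h=\widehat{gh}$ and that $g+h$ is affine. Then $g$ and $h$ are affine, and no variable occurs in both.
\end{lemma}
\begin{proof}
We use induction on the largest index $j$ of a variable occurring in $g$ or $h$. There is nothing to prove if both are constant.

If $x_j$ occurred in both, then $\deg\hat g\hat h\ge2^{j+1}>\deg\widehat{gh}$, which is impossible. So we may assume that $x_j$ occurs in $g$ but not in $h$. Since $g+h$ is affine, $g=x_j+g'$, where $x_j$ does not occur in $g'$. Now
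\[
\hat g\hat h=u^{2^j}\hat h+\widehat{g'}\,\hat h,\qquad \widehat{gh}=u^{2^j}\hat h+\widehat{g'h}.
\]
Thus $g'$ and $h$ satisfy the hypotheses, and the claim follows by induction.
\end{proof}

Reciprocal factors cause no sign changes, so they need another tool. Let $v$ be the valuation on an algebraic closure $\overline{\Q}_2$ of the $2$-adic numbers, with $v(2)=1$.

A \emph{weighting} $W$ of a word with distinct letters assigns $w_j\in\overline{\Q}_2$ to each letter $j$, and $\kappa_{jj'}\in\overline{\Q}_2$ to each pair $jj'$ of consecutive letters. Put
\[
Z(W)=\sum_{\bm x}\ \prod_jw_j^{x_j}\prod_{jj'}\kappa_{jj'}^{x_jx_{j'}},
\]
where $x_j\in\{0,1\}$ for each letter $j$. For the empty word, $Z=1$.

Fix a rational number $\lambda>0$ and put $e_j=\min(2^j\lambda,1)$. We call $W$ \emph{admissible} if
\[
v(\kappa_{jj'}-1)=1\qquad\text{and}\qquad\min\bigl(v(1+w_j),1\bigr)=e_j
\]
for all pairs and all letters. All the weights are then units. Since $1\pm\alpha^{2^j}\equiv(\alpha-1)^{2^j}\pmod2$ for integral $\alpha$, we have the following.

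\begin{property}\label{pr:weights}
Let $F$ be the generating function of $f$ in \eqref{eq:standard}. For $\alpha\in\overline{\Q}_2$ we have $F(\alpha)=\pm Z(W)$, where $W$ is the weighting of $\pi$ with $w_j=(-1)^{c_j}\alpha^{2^j}$ and all $\kappa_{jj'}=-1$. If $v(\alpha-1)=\lambda$, then $W$ is admissible.
\end{property}

For two consecutive letters whose pair has weight $\kappa$, write
\[
\varphi(X,Y)=1+X+Y+\kappa XY=(1+X)(1+Y)+(\kappa-1)XY .
\]
A direct expansion gives
\begin{equation}\label{eq:det}
\varphi(X,Y)\varphi(X',Y')-\varphi(X,Y')\varphi(X',Y)=(\kappa-1)(X-X')(Y-Y').
\end{equation}

\begin{lemma}\label{lem:remove}
Let $W$ be an admissible weighting of a word with at least two letters.

1) Let $a>b$ be the letters deleted by a reduction, and suppose that $(2^a+2^b)\lambda>1$. Summing over $x_a$ and $x_b$ gives $Z(W)=\gamma Z(W')$, where $v(\gamma)=1$ and $W'$ is an admissible weighting of the reduced word.

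2) Let $j$ be the first or last letter and $j'$ its neighbour, and suppose that $(2^j+2^{j'})\lambda<1$. Summing over $x_j$ gives $Z(W)=\gamma Z(W')$, where $v(\gamma)=2^j\lambda$ and $W'$ is an admissible weighting of the word without $j$.

3) Let $\widetilde W$ be an admissible weighting that differs from $W$ only in the weight of the first letter, and let $\delta$ be the valuation of the difference. Apply the same operation 1) or 2) to both, and suppose that a letter remains. Then the two results differ only in the weight of the first letter. The value of $\delta$ is unchanged, except that it increases by $1-2^{j+1}\lambda$ when 2) deletes the first letter $j$.
\end{lemma}
\begin{proof}
1) Up to reversal, the word contains $p,a,b,q$ consecutively, where $p$ or $q$ may be absent. The variable of an absent letter is set to $0$. By the definition of reduction, $p<b$ and $q<a$. Summing over $x_a$ and $x_b$ produces the factor
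\[
K(x_p,x_q)=\varphi\bigl(w_a\kappa_{pa}^{x_p},\,w_b\kappa_{bq}^{x_q}\bigr),
\]
where $\varphi$ is formed with $\kappa=\kappa_{ab}$. The hypothesis gives $e_a+e_b>1$. The second expression for $\varphi$ then shows that every value of $K$ has valuation $1$. Take
\[
\gamma=K(0,0),\qquad w_p'=w_p\frac{K(1,0)}{K(0,0)},\qquad w_q'=w_q\frac{K(0,1)}{K(0,0)},
\]
\[
\kappa_{pq}'=\frac{K(0,0)K(1,1)}{K(1,0)K(0,1)},
\]
and keep the other weights. Then $Z(W)=\gamma Z(W')$.

By \eqref{eq:det}, $v(\kappa_{pq}'-1)=3-2=1$. Next,
\[
K(1,0)-K(0,0)=(\kappa_{pa}-1)\,w_a\,(1+\kappa_{ab}w_b),
\]
so $v(w_p'-w_p)\ge e_b$. As $p<b$, either $e_p<e_b$ or $e_p=e_b=1$. In both cases $\min(v(1+w_p'),1)=e_p$. The same argument applies to $w_q'$, because $q<a$.

2) Take $\gamma=1+w_j$ and
\[
w_{j'}'=w_{j'}\frac{1+\kappa_{jj'}w_j}{1+w_j}.
\]
Then $v(\gamma)=e_j=2^j\lambda$ and $v(w_{j'}'-w_{j'})=1-e_j>e_{j'}$. So $W'$ is admissible.

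3) If the first letter is not deleted, its two weights are multiplied by the same unit, and all the other weights still agree. Otherwise, let $X$ and $\widetilde X$ be its two weights.

Suppose that 1) deletes the first two letters. Let $Y$ be the weight of the second letter, and $\kappa'$ the weight of the pair formed by the second and third letters. The weight of the third letter is multiplied by
\[
\frac{\varphi(X,\kappa'Y)}{\varphi(X,Y)}\qquad\text{and}\qquad\frac{\varphi(\widetilde X,\kappa'Y)}{\varphi(\widetilde X,Y)}
\]
respectively. By \eqref{eq:det}, the difference of these has valuation $(1+\delta+1)-2=\delta$.

Suppose that 2) deletes the first letter $j$, and put $\kappa=\kappa_{jj'}$. Then
\[\frac{1+\kappa X}{1+X}-\frac{1+\kappa\widetilde X}{1+\widetilde X}=\frac{(\kappa-1)(X-\widetilde X)}{(1+X)(1+\widetilde X)}
\]
has valuation $1+\delta-2^{j+1}\lambda$.
\end{proof}

\subsection{The Proof}

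From now on $m\ge2$, and $F$ is the generating function of $f$ in \eqref{eq:standard}. We first show that all but one irreducible factor of $F$ form a reciprocal polynomial. We then locate the zeros of $F$ in $\overline{\Q}_2$ and decide which of them can belong to that polynomial.

\begin{proposition}\label{prop:one}
There is a factorization $F=CH$ in $\Z[z]$ in which $C$ is reciprocal, and $H$ is irreducible and not reciprocal.
\end{proposition}
\begin{proof}
By Property \ref{pr:rev}, $F$ has an irreducible factor $H\in\Z[z]$ that is not reciprocal. Write $F=CH$, and apply Lemma \ref{lem:signs} with $A=C$ and $B=H$. By Property \ref{pr:rev},
\[
g+h=x_{\pi(1)}+x_{\pi(m)}+\text{constant}.
\]
By Lemma \ref{lem:disjoint}, $g$ and $h$ are affine and have no common variable. The function $h$ is not constant, since $CH^*\ne\pm CH$.

Suppose that $g$ is not constant either. Then $h$ equals $x_{\pi(1)}$ or $x_{\pi(m)}$, up to a constant. Hence $G=CH^*$ satisfies \eqref{eq:golay}. But $G(z)G(z^{-1})=F(z)F(z^{-1})$, so $F(z)F(z^{-1})$ is constant. This is impossible, because its coefficient of $z^{N-1}$ is $\pm1$. Therefore $g$ is constant, which means that $C^*H=\pm CH$.
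\end{proof}

Put $r=\lfloor m/2\rfloor$. For $1\le k\le r$, let $a_k>b_k$ be the letters deleted by the $k$-th reduction of $\pi$, and put
\[
D_k=2^{a_k}+2^{b_k}.
\]
Then $D_1>D_2>\dots>D_r$, and $D_r>2^i$ if $m$ is odd. In the word obtained after $k-1$ reductions, every pair $jj'$ of consecutive letters other than $a_kb_k$ satisfies
\begin{equation}\label{eq:edges}
2^j+2^{j'}<D_k .
\end{equation}
Indeed, either one letter is $a_k$ and the other is smaller than $b_k$, or both are smaller than $a_k$.

\begin{proposition}\label{prop:zeros}
Count the zeros of $F$ in $\overline{\Q}_2$ with multiplicity.

1) For $1\le k\le r$, exactly $D_k$ zeros $\beta$ satisfy $v(\beta-1)=1/D_k$.

2) If $m$ is even, there are no other zeros. If $m$ is odd, the other zeros are exactly those of one of the two polynomials $1\pm z^{2^i}$.
\end{proposition}
\begin{proof}
1) Put $\lambda_0=0$ and $\lambda_k=1/D_k$ for $1\le k\le r$. Put $\lambda_{r+1}=2^{-i}$ if $m$ is odd, and $\lambda_{r+1}=\infty$ if $m$ is even. Let $0\le k\le r$, and let $v(\alpha-1)=\lambda$ with $\lambda_k<\lambda<\lambda_{k+1}$.

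Start from Property \ref{pr:weights} and apply Lemma \ref{lem:remove}, part 1), $k$ times. By \eqref{eq:edges}, part 2) then deletes the remaining letters, if any, until one letter $j$ is left. That letter contributes $1+w_j$, which has valuation $2^j\lambda<1$. Thus
\[
v(F(\alpha))=k+n_k\lambda,\qquad n_k=N-1-D_1-\dots-D_k .
\]
On the other hand, for all but finitely many $\lambda$,
\[
v(F(\alpha))=\sum_\beta v(\alpha-\beta)=\sum_\beta\min\bigl(\lambda,v(\beta-1)\bigr).
\]
The slope of the right side in $\lambda$ is the number of zeros with $v(\beta-1)>\lambda$. So this number is $n_k$ throughout the interval $(\lambda_k,\lambda_{k+1})$. Since $n_{k-1}-n_k=D_k$, part 1) follows.

2) There remain $n_r$ zeros, where $n_r=0$ for even $m$ and $n_r=2^i$ for odd $m$. Let $m$ be odd. The zeros of $1\pm z^{2^i}$ are distinct and satisfy $v(\beta-1)\ge2^{-i}>1/D_r$. So it suffices to show that one of these two polynomials divides $F$.

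Let $\beta^{2^{i+1}}=1$. We claim that, after any number of reductions, $F(\beta)$ is a multiple of $Z(W)$ for a weighting $W$ with the following properties:
\begin{itemize}
\item all pairs have weight $-1$, and all letters have nonzero weight;
\item each letter $j>i$ has weight $\pm1$, and the letter $i$ has weight $\pm\beta^{2^i}$, with signs independent of $\beta$.
\end{itemize}
This holds at the start by Property \ref{pr:weights}. Consider a reduction, with $p,a,b,q$ as in the proof of Lemma \ref{lem:remove}. Since $a>i$, we have $w_a=(-1)^s$ with $s\in\{0,1\}$. The sum over $x_a$ equals $2$ if $x_b\equiv x_p+s\pmod2$, and equals $0$ otherwise. Substituting this value of $x_b$ gives
\[
w_b^{x_b}(-1)^{x_bx_q}=w_b^{s}\,\bigl(w_b^{1-2s}\bigr)^{x_p}\,(-1)^{sx_q}\,(-1)^{x_px_q}.
\]
So the new pair $pq$ has weight $-1$, the weight $w_q$ is multiplied by $(-1)^s$, and $w_p$ is multiplied by $w_b^{\pm1}$. If $p\ge i$, then $b>i$, so $w_b$ is a sign independent of $\beta$. This proves the claim.

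After $r$ reductions, $F(\beta)$ is a multiple of $1+\sigma\beta^{2^i}$ for a fixed sign $\sigma$. Hence $1+\sigma z^{2^i}$ divides $F$.
\end{proof}

\begin{proposition}\label{prop:pair}
Suppose that $F(\alpha)=F(\alpha^{-1})=0$ and $v(\alpha-1)=1/D_k$. Then $\pi$ is exceptional, and the word obtained after $k-1$ reductions has four letters.
\end{proposition}
\begin{proof}
Write $a=a_k$, $b=b_k$ and $\lambda=1/D_k$. Reversing $\pi$ if necessary, assume that $a$ stands to the left of $b$ in the word obtained after $k-1$ reductions. In that word, let $L$ be the set of letters to the left of $a$, and $R$ the set of letters to the right of $b$. Put
\[
d=|L|-|R|,\qquad S=\sum_{j\in L}2^j-\sum_{j\in R}2^j .
\]
Let $G$ be the generating function of $f+x_{\pi(1)}$. We compute $v(G(\alpha))$ and compare it with \eqref{eq:golay}.

By Property \ref{pr:weights}, $F(\alpha)$ and $G(\alpha)$ come from admissible weightings that differ only in the sign of the first weight. So $\delta=1$ in Lemma \ref{lem:remove}. Apply part 1) of that lemma $k-1$ times. Then use part 2) to delete the letters of $L$ and $R$, which \eqref{eq:edges} permits. We obtain
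\[
F(\alpha)=\gamma\,\varphi(w_a,w_b),\qquad G(\alpha)=\widetilde\gamma\,\varphi(\widetilde w_a,w_b),
\]
where
\[
v(\gamma)=v(\widetilde\gamma)=k-1+\lambda\sum_{j\in L\cup R}2^j,\qquad
v(\widetilde w_a-w_a)=1+|L|-2\lambda\sum_{j\in L}2^j .
\]
Since $F(\alpha)=0$, we have $\varphi(w_a,w_b)=0$, and therefore
\[
\varphi(\widetilde w_a,w_b)=(\widetilde w_a-w_a)(1+\kappa_{ab}w_b).
\]
The last factor has valuation $2^b\lambda$, because $2^b\lambda<1$. Hence
\[
v(G(\alpha))=k+|L|-\lambda S+2^b\lambda .
\]
The same formula holds for $\alpha^{-1}$, which is also a zero of $F$ and has $v(\alpha^{-1}-1)=\lambda$. By \eqref{eq:golay}, $G(\alpha)G(\alpha^{-1})=2^{m+1}$. So
\[
2\,v(G(\alpha))=m+1=2k+|L|+|R|+1 .
\]
Multiplying by $D_k=2^a+2^b$ and rearranging, we get
\begin{equation}\label{eq:S}
2S=(d-1)2^a+(d+1)2^b .
\end{equation}

It remains to solve \eqref{eq:S}. The letters of $L\cup R$ are distinct, smaller than $a$, and different from $b$. A nonempty signed sum of distinct powers of $2$ has valuation equal to its least exponent. Thus $|S|<2^a$ and $v(S)\ne b$. The first fact excludes $d\le-1$ and $d\ge3$, and the second excludes $d=1$.

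So $d=0$ or $d=2$. Then \eqref{eq:S} gives $v(S)=b-1$, so $b-1$ is the least letter of $L\cup R$. Let $S'$ be the signed sum over the other letters. These lie strictly between $b$ and $a$, so $2^{b+1}$ divides $S'$. There is at least one of them, because $|L|+|R|$ is even. In particular $a\ge b+2$. We distinguish four cases.

\begin{itemize}
\item $d=0$ and $b-1\in R$. Then $S'=2^b-2^{a-1}$, which is not divisible by $2^{b+1}$.

\item $d=2$ and $b-1\in L$. Then $S'=2^{a-1}+2^b$, which is not divisible by $2^{b+1}$.

\item $d=2$ and $b-1\in R$. Then $|L|\ge3$ and $S'=2^{a-1}+2^{b+1}$, which forces $a-1\in L$. Hence
\[
\sum_{j\in L\setminus\{a-1\}}2^j=2^{b+1}+\sum_{j\in R\setminus\{b-1\}}2^j .
\]
Adding a power of $2$ to a nonnegative integer changes exactly one binary digit from $0$ to $1$. As $L$ and $R$ are disjoint, the sum on the left has only one term. This contradicts $|L|\ge3$.

\item $d=0$ and $b-1\in L$. Then $S'=-2^{a-1}$. The least letter in $S'$ is therefore $a-1$, so it is the only one, and it belongs to $R$.
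\end{itemize}

Only the last case is possible. There the word is $(b-1,a,b,a-1)$, as required.
\end{proof}

We now prove Theorem \ref{thm:main}. Take $F=CH$ as in Proposition \ref{prop:one}. Since $C$ is reciprocal, each of its zeros $\alpha$ satisfies $F(\alpha)=F(\alpha^{-1})=0$.

Let $m$ be odd. By Propositions \ref{prop:zeros} and \ref{prop:pair}, $C$ divides the binomial $1\pm z^{2^i}$ of Proposition \ref{prop:zeros}. This binomial divides $F$. Its irreducible factors are cyclotomic, hence reciprocal, so it is coprime to $H$. Therefore it equals $C$ up to sign, and the sign can be absorbed into $H$.

Let $m$ be even. If $\pi$ is not exceptional, the same two propositions show that $C$ has no zeros, so $C=\pm1$. If $\pi$ is exceptional, the zeros of $C$ are among the $D=2^a+2^b$ zeros of $F$ with $v(\alpha-1)=1/D$. Each of these generates an extension of $\Q_2$ with ramification index at least $D$, so it has degree at least $D$ over $\Q$. Hence $C=\pm1$, or $C$ is irreducible of degree $D$. This proves Theorem \ref{thm:main}.

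\medskip

For Theorem \ref{thm:RS}, take $\pi=(m-1,\dots,1,0)$. Each reduction deletes the first two letters. So $\pi$ is not exceptional, and $i=0$ when $m$ is odd. By \eqref{eq:RS} and induction, $P_m(-1)=Q_m(1)=0$ for odd $m$. Theorem \ref{thm:main} now gives the irreducibility statements. If the irreducible factor $H$ had a complex zero $\alpha$ with $|\alpha|=1$, then $\alpha^{-1}=\overline\alpha$ would also be a zero. Then $H$ would be reciprocal, which it is not. This proves Theorem \ref{thm:RS}.

\medskip

Finally we prove Corollary \ref{cor}, which is trivial for $m\le1$. Let $m\ge2$, and let $E$ be the generating function of a binary sequence of length $N$ with the same auto-correlations as $F$. Then
\[
EE^*=FF^*=\pm C^2HH^*.
\]
By Theorem \ref{thm:main}, every irreducible factor of $C$ is reciprocal. It therefore occurs equally often in $E$ and $E^*$, so $C$ divides $E$. One of $H$ and $H^*$ also divides $E$. Comparing degrees and leading coefficients gives $E=\pm F$ or $E=\pm F^*$.

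Now let $G$ be the generating function of $f+x_{\pi(1)}$. By \eqref{eq:golay}, any Golay partner of $F$ has the same auto-correlations as $G$, so it is $\pm G$ or $\pm G^*$. By Property \ref{pr:rev}, $G^*$ is, up to sign, the generating function of $f+x_{\pi(m)}$. In either case the pair is standard.

\section*{Declarations}
\begin{itemize}
\item \textbf{Data and computation.} The proofs use no data and no computer calculations.
\end{itemize}

\end{document}
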